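\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper, margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cST}{\mathcal{ST}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Mnd}{\operatorname{M}}
\newcommand{\cyl}{\mathit{cyl}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{NNTheorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

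\title{Higher genus meanders without ergodic theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A meander of genus $g$ is a pair of transverse simple closed curves on a closed oriented surface of genus $g$. Delecroix, Goujard, Zograf and Zorich found the polynomial asymptotics of the number of meanders with $n$ bigons and at most $2N$ crossings, and the behavior of the leading coefficient for large $g$ and for large $n$. Their proof rests on the ergodic theory of moduli spaces of quadratic differentials.

We give a short proof which uses no ergodic theorem. Meanders are lattice points in finitely many polytopes. One linear change of variables shows that their limiting density is constant, and a double count gives its value. We also write the single-band contribution to the Masur--Veech volume as an elementary integral, to which Laplace's method applies in both asymptotic regimes.
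\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Meanders on the sphere}
A \textit{meander} on the sphere is a pair of simple closed curves crossing each other transversally. The number of meanders with $2N$ crossings lies between two exponentials, see S.~Lando and A.~Zvonkin~\cite{LZ}, and a precise asymptotic formula was conjectured by P.~Di~Francesco, O.~Golinelli and E.~Guitter~\cite{DFGG}. The growth becomes polynomial once the number of bigons is fixed. V.~Delecroix, \'E.~Goujard, P.~Zograf and A.~Zorich computed it in~\cite{DGZZ20} by viewing meanders as square-tiled surfaces.

\subsection{Meanders of arbitrary genus}
In~\cite[Theorem~2.5]{DGZZ23} the same authors showed that the number of meanders of genus $g$ with $n$ bigons and at most $2N$ crossings is asymptotic to $C_{g,n}N^{6g-6+2n}$. They expressed $C_{g,n}$ through the Masur--Veech volume $\Vol\cQ_{g,n}$ and found its asymptotics as $n\to\infty$ and as $g\to\infty$. Our purpose is to give a simpler proof of this theorem.

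A typical meander is a square-tiled surface whose horizontal and vertical multicurves are both connected. Either condition alone is easy to handle. The difficulty is to show that the two are asymptotically independent, and we know of two earlier proofs of this.

The proof quoted in~\cite{DGZZ23} is that of~\cite[Section~4]{DGZZ20}. It derives equidistribution in the stratum from the ergodicity theorems of H.~Masur~\cite{Ma82}, W.~Veech~\cite{Ve82} and C.~Moore~\cite{Mo}, and then proves a non-correlation theorem. The other proof is due to F.~Arana-Herrera~\cite{AH}. It combines the Hubbard--Masur theorem, an argument excluding escape of mass, and M.~Mirzakhani's equidistribution of simple closed curves~\cite{Mi}. The latter relies in turn on Weil--Petersson integration and on the ergodicity of the mapping class group action on measured foliations, proved by Masur~\cite{Ma85}.

\subsection{Technique of the proof}
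We use none of these theorems. To obtain the asymptotics in $N$ we only need to know that the principal stratum has period coordinates and is connected. There are three steps.
\begin{enumerate}
\item Square-tiled surfaces with a given horizontal cylinder diagram and given heights are the lattice points of a bounded polytope. A crude estimate allows us to sum over all polytopes.
\item Along a subsequence, the points with connected vertical multicurve have a density $f(x)$ which depends only on the real parts of the periods $x+iy$. Continuity of translations in $L^1$ gives $\int|f(x)-f(x+\epsilon y)|\to0$ as $\epsilon\to0$. The substitution $y\mapsto y-x/\epsilon$ turns this into $\int|f(x)-f(\epsilon y)|\to0$. Hence $f$ is constant.
\item Summation over all polytopes identifies the constant. Summation over the single-band polytopes then counts meanders.
\end{enumerate}

Several ideas here are borrowed. Cylinder coordinates come from~\cite{Zo}, and the dictionary between meanders and square-tiled surfaces from~\cite{DGZZ20,DGZZ23}. The dependence of the vertical multicurve on $x$ alone is used in~\cite{DGZZ20}. Passing to subsequential densities is Mirzakhani's idea~\cite{Mi}, and the exchange of the two directions is used in~\cite{AH} to compare constants. The conclusion of step~(2) is in substance the theorem of~\cite{Ma85}, and the substitution is the matrix identity behind the Mautner phenomenon, see~\cite{BM}. Our observation is that, in period coordinates, this identity gives local constancy at once. Neither the Teichm\"uller flow nor the Hopf argument is needed.

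The second simplification concerns the single-band contribution $\cyl_1(\cQ_{g,n})$ to the volume. In~\cite{DGZZ23}, and in the subsequent work of I.~Ren~\cite{Re}, its large genus asymptotics is derived from uniform estimates of $2$-correlators and from local limit and tail estimates for ratios of binomial coefficients. We replace these by one integral, obtained from R.~Dijkgraaf's two-point function.

The statement of the theorem also incorporates three earlier evaluations of $\Vol\cQ_{g,n}$: the formula in terms of $\psi$-classes~\cite{DGZZ21}, and the asymptotics for large $n$~\cite{YZZ} and for large $g$~\cite{Ag}. We quote them, as does~\cite{DGZZ23}. They enter only in the last section, after the count of meanders is complete.

\subsection{Structure of the paper}
Section~\ref{sec:def} states the theorem. Section~\ref{sec:flat} sets up coordinates and carries out step~(1). Section~\ref{sec:dict} translates meanders into square-tiled surfaces. Section~\ref{sec:proof} contains steps~(2) and~(3). Section~\ref{sec:large} evaluates the leading coefficient. Appendix~\ref{app} compares the counts with and without symmetry weights.

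\section{Meanders and their count}
\label{sec:def}

Throughout, $g,n\ge0$ are integers with $2g+n\ge4$, and
\[
d=6g-6+2n\,,\qquad m=4g-4+n\,.
\]

\begin{Definition}
A \textit{meander of genus $g$} is an ordered pair of transverse simple closed curves, called horizontal and vertical, with at least one crossing, on a closed connected oriented surface of genus $g$. Meanders are considered up to orientation preserving diffeomorphisms.

The union of the curves is a graph $\cG$. The boundary components of its complement are the \textit{faces}, and a face with two edges is a \textit{bigon}. A meander is \textit{filling} if all complementary regions are discs, and \textit{orientable} if the curves can be oriented so that all crossings are positive. We call it \textit{principal} if it is filling and every face has $2$, $4$ or $6$ edges.
\end{Definition}

By Euler's formula, a principal meander with $n$ bigons has $m$ hexagons. It is nonorientable, because $m+n>0$, whereas the number of edges of each face of an orientable meander is divisible by $4$.

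We give each meander the weight $1/|\Aut|$, where $\Aut$ is the group of automorphisms of the ribbon graph $\cG$ induced by self-equivalences of the meander. Let $\Mnd_{g,n}(N)$ be the weighted number of meanders of genus $g$ with exactly $n$ bigons and at most $2N$ crossings. The volume $\Vol\cQ_{g,n}$ and its single-band part $\cyl_1(\cQ_{g,n})$ are defined in~\eqref{eq:def:vol}.

\begin{Theorem}[{\cite[Theorem 2.5]{DGZZ23}}]
\label{th:main}
\leavevmode
\begin{itemize}
\item[(a)] As $N\to\infty$ one has $\Mnd_{g,n}(N)=C_{g,n}N^d+o(N^d)$, where
\begin{equation}
\label{eq:C}
C_{g,n}=\frac{\cyl_{1,1}(\cQ_{g,n})}{2d\cdot m!\,n!}\,,\qquad
\cyl_{1,1}(\cQ_{g,n})=\frac{\cyl_1(\cQ_{g,n})^2}{\Vol\cQ_{g,n}}\,.
\end{equation}
\item[(b)] All but $O(N^{d-1})$ of these meanders are principal, hence filling and nonorientable.
\item[(c)] The numbers $\Vol\cQ_{g,n}$ and $\cyl_1(\cQ_{g,n})$ are given in terms of $\psi$-classes by~\eqref{eq:vol} and~\eqref{eq:cyl:low}--\eqref{eq:cyl:psi}. The number $\cyl_{1,1}(\cQ_{g,n})$ is a positive rational multiple of $\pi^{-d}$.
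\item[(d)] For fixed $g$, with $a_g$ and $\kappa_g$ as in~\eqref{eq:ag} and~\eqref{eq:kappa},
\[
C_{g,n}\sim\frac1{8\pi^2}\cdot\frac{a_g^2}{\kappa_g}\cdot\frac1{n^{\frac52g-1}}
\left(\frac{32e^2}{\pi^2n^2}\right)^{n}\quad\text{as }n\to\infty\,.
\]
\item[(e)] For fixed $n$,
\[
C_{g,n}\sim\frac1{32}\sqrt{\frac3{2\pi}}\cdot\frac1{n!}
\left(\frac4{3g}\right)^{n-\frac32}\left(\frac{2e}{3g}\right)^{4g}\quad\text{as }g\to\infty\,.
\]
\end{itemize}
\end{Theorem}

Part~(b) is proved in Section~\ref{sec:dict}, part~(a) in Section~\ref{sec:proof}, and parts~(c)--(e) in Section~\ref{sec:large}.

The weights are not mentioned in~\cite{DGZZ23}. They affect the leading term for only three pairs $(g,n)$. Put $\sigma_{0,4}=4$, $\sigma_{1,2}=\sigma_{2,0}=2$, and $\sigma_{g,n}=1$ otherwise.

\begin{Proposition}
\label{prop:unweighted}
Counted without weights, the same meanders number $\sigma_{g,n}C_{g,n}N^d+o(N^d)$.
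\end{Proposition}

Proposition~\ref{prop:unweighted} is proved in Appendix~\ref{app}.

\section{Square-tiled surfaces and the Masur--Veech volume}
\label{sec:flat}

\subsection{Period coordinates}
Let $\cQ$ be the principal stratum $\cQ(1^m,-1^n)$ with unlabeled singularities. Its points are the surfaces of genus $g$ glued from Euclidean polygons by maps $z\mapsto\pm z+c$ which have $m$ cone points of angle $3\pi$, $n$ cone points of angle $\pi$, and no others. We write $\Aut(q)$ for the finite group of self-maps of $q$ that are locally of the form $z\mapsto\pm z+c$.

Every $q\in\cQ$ can be triangulated by saddle connections. Each edge $e$ has a vector $(x_e,y_e)$, defined up to a sign which we choose. The sides of each triangle, taken counterclockwise, give a relation
\[
\pm(x_e,y_e)\pm(x_{e'},y_{e'})\pm(x_{e''},y_{e''})=0\,.
\]
Let $T$ denote the combinatorial triangulation together with these signs. There are finitely many such $T$. Let $V_T$ be the space of real solutions $x=(x_e)$ of the relations $\pm x_e\pm x_{e'}\pm x_{e''}=0$, and let $\Lambda_T$ be the lattice of integer solutions. We normalize the Lebesgue measure $dx=\vol$ on $V_T$ so that $\Lambda_T$ has covolume one.

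Let $U_T\subset V_T\times V_T$ be the open set of pairs $(x,y)$ whose triangles are positively oriented and glue to a surface in $\cQ$. Let $X_T$ be its projection to the first factor. We use two standard facts, see~\cite{Ve90,MS91,MS93}.
\begin{itemize}
\item[(F1)] One has $\dim V_T=d$, and the maps $U_T\to\cQ$ are local orbifold charts: near $q$, the space $\cQ$ is the quotient of an open subset of $U_T$ by $\Aut(q)$. Changes of charts, including the action of $\Aut(q)$, are locally of the form $(x,y)\mapsto(Ax,Ay)$, where the linear map $A$ is an isomorphism of the lattices.
\item[(F2)] The space $\cQ$ is nonempty and connected. Indeed, it is a quotient of the complement of a proper analytic subset in the cotangent bundle of Teichm\"uller space.
\end{itemize}

By (F1), the measures $dx\,dy$, divided by $|\Aut(q)|$ in each local quotient, define a measure $\nu$ on $\cQ$. The group $\operatorname{GL}_2^+(\R)$ acts on $\cQ$ through its action on the vectors $(x_e,y_e)$. Note that it preserves each $U_T$. The subgroup $\operatorname{SL}_2(\R)$ preserves the measure $\nu$ and the set $\cB\subset\cQ$ of surfaces of area less than $1$. This set is connected, by (F2) and rescaling.

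\subsection{Cylinder coordinates}
Let $\cST\subset\cQ$ be the set of \textit{square-tiled surfaces}, that is, surfaces glued side to side from unit squares with horizontal and vertical sides. In a chart these are the points of $\Lambda_T\times\Lambda_T$. The horizontal midlines of the squares form the \textit{horizontal multicurve}, and the vertical midlines form the \textit{vertical multicurve}. Let $\cST^h$ and $\cST^v$ be the sets where, respectively, the first and the second is connected. For $\cS\subset\cST$ put
\[
|\cS|_N=\sum_{q\in\cS,\ \operatorname{Area}(q)\le N}\frac1{|\Aut(q)|}\,.
\]

The horizontal saddle connections of $q\in\cST$ form a ribbon graph, possibly disconnected, whose complement consists of $k\ge1$ cylinders. The \textit{diagram} $D$ of $q$ is this ribbon graph together with the pairing of its boundary components by the cylinders. There are finitely many diagrams.

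Fix $D$, and fix a corner on each of its boundary components. A surface whose diagram is identified with $D$ is described by the following data:
\begin{itemize}
\item the edge lengths $\ell_e>0$, subject to the condition that the two boundaries of the $i$-th cylinder have the same length $b_i=b_i(\ell)$;
\item the heights $H=(H_1,\dots,H_k)$ of the cylinders;
\item the twists $t_i\in[0,b_i)$, where $(t_i,H_i)$ is the vector of a segment crossing the $i$-th cylinder between the two chosen corners.
\end{itemize}
The surface is square-tiled exactly when all these numbers are integers. Its area is $\sum H_ib_i$, and its horizontal multicurve has $\sum H_i$ components.

Cut each cylinder along the chosen segment and divide it into triangles with one horizontal side each. One such triangulation $T(D)$ serves for all values of $\ell,t,H$. In this chart $y=y_H$ depends only on $H$. The triangle relations express $x$ as an integer linear function of $(\ell,t)$, and impose only the equality of paired boundary lengths. So $(\ell,t)$ are coordinates on $V_{T(D)}$ in which $\Lambda_{T(D)}$ is the set of integer points, and $\ell$ ranges over a space of dimension $d-k$. Consider the bounded polytope
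\[
\Pi_{D,H}=\Big\{(\ell,t)\in V_{T(D)}:\ \ell_e>0,\ \ 0\le t_i<b_i,\ \ \sum H_ib_i\le1\Big\}\subset X_{T(D)}\,.
\]
A surface $q$ with diagram $D$ has $|\Aut D|/|\Aut(q)|$ inequivalent identifications with $D$. Hence, for every $\cS\subset\cST$,
\begin{equation}
\label{eq:sum}
|\cS|_N=\sum_D\sum_{H\in\Z_{>0}^k}\frac1{|\Aut D|}
\card\big\{x\in\Lambda_{T(D)}\cap N\Pi_{D,H}:\ (x,y_H)\in\cS\big\}\,.
\end{equation}

\subsection{Count of square-tiled surfaces}

\begin{Lemma}
\label{lm:dominated}
After division by $N^d$, the terms of~\eqref{eq:sum} are bounded by those of a convergent series which does not depend on $N$.
\end{Lemma}
\begin{proof}
The twist $t_i$ takes at most $N/H_i$ values. The vector $\ell$ is determined by $d-k$ of its entries, each at most $N$. No entry vanishes identically, so we may choose one of these entries on the boundary of a highest cylinder. That entry is at most $N/\max H_i$. Thus
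\[
N^{-d}\card\big(\Lambda_{T(D)}\cap N\Pi_{D,H}\big)\le\frac1{H_1\cdots H_k\cdot\max H_i}\le\prod_{i=1}^kH_i^{-1-1/k}\,.\qedhere
\]
\end{proof}

By dominated convergence, the limits
\begin{equation}
\label{eq:omega}
\omega=\lim_{N\to\infty}\frac{|\cST|_N}{N^d}=\sum_{D,H}\frac{\vol\Pi_{D,H}}{|\Aut D|}\,,\qquad
\omega_1=\lim_{N\to\infty}\frac{|\cST^h|_N}{N^d}=\sum_{D:\,k=1}\frac{\vol\Pi_{D,1}}{|\Aut D|}
\end{equation}
exist, and $0<\omega<\infty$. The convention of~\cite{DGZZ21,DGZZ23} is to label zeros and poles, to allow $2N$ squares, and to multiply the limit by $2d$. In other words,
\begin{equation}
\label{eq:def:vol}
\Vol\cQ_{g,n}=2d\cdot m!\,n!\cdot2^d\,\omega\,,\qquad
\cyl_1(\cQ_{g,n})=2d\cdot m!\,n!\cdot2^d\,\omega_1\,.
\end{equation}

The count also shows that
\begin{equation}
\label{eq:finite}
\nu(\cB)\le\omega<\infty\,.
\end{equation}
Indeed, let $\phi:\cB\to[0,1]$ be continuous with compact support. Its Riemann sums over the lattices $L^{-1}(\Lambda_T\times\Lambda_T)$ converge to $\int\phi\,d\nu$ as $L\to\infty$. They are bounded by $L^{-2d}|\cST|_{L^2}$, which tends to $\omega$.

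\section{Dictionary between meanders and square-tiled surfaces}
\label{sec:dict}

Replace each crossing of a meander by a unit square having the two curves as midlines, and glue the squares as prescribed by the edges of $\cG$. This gives a closed flat surface $S'$ of some genus $g'\le g$. Topologically, $S'$ is obtained by capping each boundary component of a neighborhood of $\cG$ with a disc. A face with $2j$ edges becomes a vertex of angle $j\pi$.

Conversely, a filling meander is recovered from $S'$ by drawing the midlines. So principal meanders with $n$ bigons correspond bijectively to the elements of $\cST^h\cap\cST^v$. Crossings correspond to squares, and the automorphism groups agree.

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Take a meander which is not principal. Let its complementary regions other than discs have genera $g_i$ and $j_i$ boundary components. Then $g-g'=\sum(g_i+j_i-1)$ and $j_i\le2(g_i+j_i-1)$, so these regions account for at most $2(g-g')$ vertices of $S'$. Mark these vertices and all cone points. At least one point is marked, since otherwise $(g,n)=(1,0)$.

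By the Gauss--Bonnet formula, at most $4g'-4+n$ vertices have angle at least $3\pi$, with equality only if no angle exceeds $3\pi$. So the number $r$ of marked points is at most $4g'-4+2n+2(g-g')$.

The horizontal sides of the squares form a graph $R$ whose complement is one open cylinder of height one. Every component of $R$ contains a marked point: a component without one would be a circle bordering both ends of the cylinder, hence all of $R$. Take the marked points as the vertices of $R$. By Euler's formula the number of its edges is
\[
E=r+2g'-2\le d-4(g-g')\,.
\]
Up to a bounded number of choices, the meander is determined by the $E$ edge lengths and by one twist. These are nonnegative integers not exceeding $2N$. If $g'<g$, this leaves $O(N^{d-3})$ meanders.

If $g'=g$, the meander is filling, so some angle exceeds $3\pi$ and $E\le d-1$. The two boundaries of the cylinder have equal length. Unless every edge of $R$ occurs once on each boundary, this is a nontrivial linear relation, and it leaves $O(N^E)$ meanders. In the remaining case all gluings are translations, so all angles are multiples of $2\pi$. Then $n=0$, $g\ge2$ and $r\le2g-2$, whence $E+1\le4g-3\le d-1$.
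\end{proof}

In particular,
\begin{equation}
\label{eq:M}
\Mnd_{g,n}(N)=|\cST^h\cap\cST^v|_{2N}+O(N^{d-1})\,.
\end{equation}

\section{Proof of the count for fixed $g$ and $n$}
\label{sec:proof}

\begin{Lemma}
\label{lm:local}
For each $T$ there is a set $K_T\subset\Lambda_T$ such that a square-tiled surface $(x,y)\in U_T$ lies in $\cST^v$ if and only if $x\in K_T$.
\end{Lemma}
\begin{proof}
The vertical multicurve crosses the edge $e$ exactly $|x_e|$ times. It meets each triangle in disjoint arcs joining different sides. Such a system of arcs is determined up to isotopy by the numbers of its endpoints on the three sides. Hence $T$ and $x$ determine the number of components.
\end{proof}

The next lemma replaces all the ergodic theory.

\begin{Lemma}
\label{lm:constant}
Let $F:\cQ\to[0,1]$ be measurable. Suppose that in every chart $F(x,y)=f_T(x)$ almost everywhere on $U_T$, for some measurable function $f_T$. Then there is a constant $p$ such that $f_T=p$ almost everywhere on $X_T$ for every $T$.
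\end{Lemma}
\begin{proof}
The maps
\[
u_\epsilon(x,y)=(x+\epsilon y,\,y)\,,\qquad w_\epsilon(x,y)=(x,\,y-x/\epsilon)
\]
belong to $\operatorname{SL}_2(\R)$, so they preserve $\nu$, $\cB$ and every $U_T$. We have
\[
\delta(\epsilon):=\int_\cB|F-F\circ u_\epsilon|\,d\nu\longrightarrow0\quad\text{as }\epsilon\to0\,.
\]
Indeed, this holds for continuous functions with compact support in $\cB$, hence by density for all functions in $L^1(\cB,\nu)$. The function $F$ is integrable on $\cB$ by~\eqref{eq:finite}.

Now change variables by $w_\epsilon$:
\[
\delta(\epsilon)=\int_\cB|F\circ w_\epsilon-F\circ u_\epsilon\circ w_\epsilon|\,d\nu\,.
\]
Since $u_\epsilon(w_\epsilon(x,y))=(\epsilon y,\,y-x/\epsilon)$, the new integrand equals $|f_T(x)-f_T(\epsilon y)|$ almost everywhere on $U_T$. Let $q\in\cB$, and let $X\times Y\subset U_T$ be a small open box around a point representing $q$. Then
\[
\int_X\int_Y|f_T(x)-f_T(\epsilon y)|\,dy\,dx\le|\Aut(q)|\cdot\delta(\epsilon)\,.
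\]
Integrate the inequality $|f_T(x)-f_T(x')|\le|f_T(x)-f_T(\epsilon y)|+|f_T(x')-f_T(\epsilon y)|$ over $X\times X\times Y$ and let $\epsilon\to0$. We find that $f_T$ is almost everywhere constant on $X$.

Thus $F$ is almost everywhere constant near each point of $\cB$. As $\cB$ is connected, the constant $p$ is the same at all points. Finally, any $(x,y)\in U_T$ is brought into $\cB$ by shrinking $y$, which does not change $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Consider on $V_T$ the measures
\[
\mu_{T,N}=N^{-d}\sum_{x\in K_T}\delta_{x/N}\,.
\]
They are dominated by the analogous sums over $\Lambda_T$, which converge to $dx$. There are finitely many $T$. So every sequence $N\to\infty$ has a subsequence along which $\mu_{T,N}\to f_T\,dx$ for all $T$, against continuous functions with compact support, where $0\le f_T\le1$. Fix such a subsequence.

Let $(x,y)\mapsto(Ax,Ay)$ be a change of charts from $U_T$ to $U_{T'}$, defined on an open box $X\times Y$. For large $N$ the set $NY$ contains a lattice point $y$. For every $x\in\Lambda_T\cap NX$, the points $(x,y)$ and $(Ax,Ay)$ represent the same square-tiled surface. By Lemma~\ref{lm:local}, $x\in K_T$ if and only if $Ax\in K_{T'}$. Hence $f_T=f_{T'}\circ A$ almost everywhere on $X$. The functions $f_T(x)$ therefore define a function on $\cQ$. By Lemma~\ref{lm:constant}, they are all equal to one constant $p$, almost everywhere on the sets $X_T$.

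The polytope $\Pi_{D,H}\subset X_{T(D)}$ is bounded and its boundary has measure zero. Thus, along the subsequence,
\[
N^{-d}\card\big\{x\in\Lambda_{T(D)}\cap N\Pi_{D,H}:\ (x,y_H)\in\cST^v\big\}
=\mu_{T(D),N}(\Pi_{D,H})\longrightarrow p\cdot\vol\Pi_{D,H}\,.
\]
Insert this into~\eqref{eq:sum}. Sum first over all $(D,H)$, using Lemma~\ref{lm:dominated}, and then only over those with $k=1$ and $H=1$. By~\eqref{eq:omega},
\[
N^{-d}|\cST^v|_N\to p\,\omega\,,\qquad N^{-d}|\cST^h\cap\cST^v|_N\to p\,\omega_1\,.
\]
Rotation by a right angle gives $|\cST^v|_N=|\cST^h|_N$, so $p\,\omega=\omega_1$. In particular, $p$ does not depend on the subsequence, and
\[
\lim_{N\to\infty}N^{-d}|\cST^h\cap\cST^v|_N=\omega_1^2/\omega\,.
\]
By~\eqref{eq:M} we get $\Mnd_{g,n}(N)/N^d\to2^d\omega_1^2/\omega$, which equals $C_{g,n}$ by~\eqref{eq:def:vol}.
\end{proof}

\section{The leading coefficient for large $g$ and $n$}
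\label{sec:large}

\subsection{The volume in terms of intersection numbers}
Write $\langle\tau_{d_1}\cdots\tau_{d_j}\rangle_h=\int_{\overline{\mathcal M}_{h,j}}\psi_1^{d_1}\cdots\psi_j^{d_j}$, which is zero unless $2h+j\ge3$ and $\sum d_i=3h-3+j$. Put
\[
N_{h,j}(b_1,\dots,b_j)=\frac1{2^{5h-6+2j}}\sum_{d_1,\dots,d_j\ge0}
\langle\tau_{d_1}\cdots\tau_{d_j}\rangle_h\prod_i\frac{b_i^{2d_i}}{d_i!}\,.
\]
A \textit{stable graph} $\Gamma$ of type $(g,n)$ is a connected graph with $n$ labeled legs and with a genus $g_v\ge0$ at each vertex. One requires that $\sum g_v+\dim H_1(\Gamma)=g$ and $2g_v+n_v\ge3$, where $n_v$ is the valence of $v$, legs included. A square-tiled surface with labeled poles defines such a graph, dual to the core curves of its horizontal cylinders. Assign a variable $b_e$ to each edge and $0$ to each leg, and let $\boldsymbol b_v$ list the $n_v$ values at $v$. Define
\[
P_\Gamma=\frac{2^{d+1}\,m!}{(d-1)!}\cdot\frac1{2^{|V(\Gamma)|-1}|\Aut\Gamma|}
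\prod_eb_e\prod_vN_{g_v,n_v}(\boldsymbol b_v)\,.
\]
The following result evaluates the sums~\eqref{eq:omega}. It is a consequence of M.~Kontsevich's count of ribbon graphs~\cite{Ko}.

\begin{NNTheorem}[{\cite[Theorem 1.5]{DGZZ21}}]
The contribution to $\Vol\cQ_{g,n}$ of the surfaces with stable graph $\Gamma$ and heights $H$ is obtained from $P_\Gamma$ by replacing each monomial $\prod b_e^{j_e}$ with $\prod j_e!/H_e^{j_e+1}$. Consequently,
\begin{equation}
\label{eq:vol}
\Vol\cQ_{g,n}=\sum_\Gamma\cZ(P_\Gamma)\,,\qquad
\cZ\Big(\prod b_e^{j_e}\Big)=\prod j_e!\,\zeta(j_e+1)\,,
\end{equation}
where $\cZ$ is linear and the sum is over the stable graphs of type $(g,n)$ with at least one edge.
\end{NNTheorem}

In every monomial of $P_\Gamma$ the exponents $j_e$ are odd and $\sum(j_e+1)=d$. So $\Vol\cQ_{g,n}$ is a rational multiple of $\pi^d$.

\subsection{The single-band contribution as an integral}
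Let $\Phi_h(u,v)=\sum_{a,b}\langle\tau_a\tau_b\rangle_hu^av^b$ for $h\ge1$, and put $\Phi_0=1/(u+v)$ and $\Phi_{-1}=0$. The string equation and the values of the one-point correlators~\cite{Wi} give
\begin{equation}
\label{eq:string}
\sum_{a,b}\langle\tau_0^j\tau_a\tau_b\rangle_h\,u^av^b=(u+v)^j\,\Phi_h(u,v)\,,\qquad
\langle\tau_0^j\tau_{3h-2+j}\rangle_h=\frac1{24^hh!}
\end{equation}
in all stable cases. Dijkgraaf's formula, see~\cite{LX}, reads
\[
\sum_{h\ge0}\Phi_h(u,v)=\frac{e^{(u^3+v^3)/24}}{u+v}\sum_{j\ge0}\frac{j!}{(2j+1)!}\left(\frac{uv(u+v)}2\right)^j.
\]
Since $\frac{j!}{(2j+1)!}=\frac1{j!}\int_0^1\big(\frac{1-t^2}4\big)^jdt$, the sum over $j$ equals $\int_0^1e^{uv(u+v)(1-t^2)/8}dt$. Taking the part of degree $3h-1$, we obtain
\begin{equation}
\label{eq:Phi}
\Phi_h(u,v)=\frac{(u+v)^{h-1}}{24^hh!}\int_0^1\big((u+v)^2-3t^2uv\big)^h\,dt\,.
\end{equation}

\begin{Proposition}
\label{prop:cyl}
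One has
\begin{equation}
\label{eq:cyl:low}
\cyl_1(\cQ_{0,n})=2\binom{2n-4}{n-2}\,,\qquad
\cyl_1(\cQ_{1,n})=4n\binom{2n-2}{n-1}+\frac n3\binom{2n-1}{n-2}\,,
\end{equation}
and, for $g\ge2$,
\begin{multline}
\label{eq:cyl:psi}
\cyl_1(\cQ_{g,n})=2^{g+1}\binom mg\Bigg(g!\sum_{j=0}^{3g-4}\binom{3g-4+2n}{n+j}\langle\tau_j\tau_{3g-4-j}\rangle_{g-1}\\
+\frac1{24^g}\sum_{j=0}^g\binom gj\binom{3g-4+2n}{3j-2+n}\Bigg)\,.
\end{multline}
Moreover, in every genus,
\begin{equation}
\label{eq:cyl:int}
\cyl_1(\cQ_{g,n})=\frac4{\pi\cdot12^g}\binom mg\int_0^{\pi/2}s^{4g-6+2n}\,W_g(s)\,d\theta\,,\qquad s=2\cos\theta\,,
\end{equation}
where
\[
W_g(s)=24g\int_0^1(s^2-3t^2)^{g-1}dt+s^2(s^2-3)^g\,,
\]
and the first term is absent for $g=0$.
\end{Proposition}
\begin{proof}
For a graph with one edge, $P_\Gamma$ is a multiple of $b^{d-1}$. So $\cyl_1(\cQ_{g,n})=(d-1)!\sum P_\Gamma(1)$, the sum being over such graphs. The loop has two automorphisms. The sum over the graphs with two vertices, weighted by $1/|\Aut\Gamma|$, is half the sum over the ordered splittings of the genus and of the legs. In both cases the powers of $2$ combine to $2^{g+1}$. With $r=3g-4+n=m-g\ge0$ we get
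\[
\cyl_1(\cQ_{g,n})=2^{g+1}m!\sum_{a+b=r}\frac{c_{a,b}}{a!\,b!}\,,\qquad
c_{a,b}=\langle\tau_0^n\tau_a\tau_b\rangle_{g-1}
+\sum_{\substack{g_1+g_2=g\\n_1+n_2=n}}\binom n{n_1}\langle\tau_0^{n_1}\tau_a\rangle_{g_1}\langle\tau_0^{n_2}\tau_b\rangle_{g_2}\,.
\]
By~\eqref{eq:string}, for $a,b\ge0$ the number $c_{a,b}$ is the coefficient of $u^av^b$ in the Laurent polynomial
\[
(u+v)^n\left(\Phi_{g-1}(u,v)+\frac{(u^3+v^3)^g}{24^g\,g!\,u^2v^2}\right),
\]
which is homogeneous of degree $r$. Put $u=z$, $v=z^{-1}$, $s=z+z^{-1}$, and let $\CT$ denote the constant term in $z$. For $a+b=r$, the number $\CT[s^ru^av^b]$ equals $r!/(a!\,b!)$ if $a,b\ge0$, and vanishes otherwise. Therefore
\begin{equation}
\label{eq:CT}
\cyl_1(\cQ_{g,n})=2^{g+1}\binom mg\,\CT\left[s^{3g-4+2n}\left(g!\,\Phi_{g-1}(z,z^{-1})+\frac{(z^3+z^{-3})^g}{24^g}\right)\right].
\end{equation}
The binomial theorem turns~\eqref{eq:CT} into~\eqref{eq:cyl:low} and~\eqref{eq:cyl:psi}.

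By~\eqref{eq:Phi} and the identity $z^3+z^{-3}=s(s^2-3)$, the expression in square brackets equals $24^{-g}s^{4g-6+2n}W_g(s)$. This is an even polynomial in $s$. Its constant term in $z=e^{i\theta}$ is therefore its mean over $0\le\theta\le\pi/2$, which gives~\eqref{eq:cyl:int}.
\end{proof}

Thus $\cyl_1(\cQ_{g,n})$ is a positive rational number, and Theorem~\ref{th:main}(c) is proved.

\begin{Example}
We have $W_2=s^6-6s^4+57s^2-48$, and the mean of $s^{2j}$ is $\binom{2j}j$. Hence
\[
\cyl_1(\cQ_{2,2})=\tfrac{30}{144}\,(924-6\cdot252+57\cdot70-48\cdot20)=\tfrac{2035}4\,,
\]
in agreement with~\cite[Example~2.11]{DGZZ23}.
\end{Example}

\subsection{Large number of bigons}

\begin{NNTheorem}[{\cite[Corollary 4]{YZZ}}]
For fixed $g$ and $n\to\infty$,
\begin{equation}
\label{eq:kappa}
\Vol\cQ_{g,n}\sim\kappa_g\,n^{g/2}\left(\frac{\pi^2}2\right)^n,\qquad
\kappa_g=\frac{64\,\pi^{6g-\frac{11}2}}{384^g\,\Gamma\big(\frac{5g-1}2\big)}\,\tilde\kappa_g\,.
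\end{equation}
Here $\tilde\kappa_0=-1$, $\tilde\kappa_1=2$, $\tilde\kappa_2=98$, and
$\tilde\kappa_g=50(g-1)^2\tilde\kappa_{g-1}+\frac12\sum_{h=2}^{g-2}\tilde\kappa_h\tilde\kappa_{g-h}$ for $g\ge3$.
\end{NNTheorem}

\begin{proof}[Proof of Theorem~\ref{th:main}(d)]
As $n\to\infty$, the integral in~\eqref{eq:cyl:int} concentrates at $\theta=0$, where $s^2=4\exp(-\theta^2+O(\theta^4))$ and $W_g(2)>0$. By Laplace's method it is equivalent to $2^{4g-6+2n}W_g(2)\cdot\frac12\sqrt{\pi/n}$. Since $\binom mg\sim n^g/g!$, we get
\[
\cyl_1(\cQ_{g,n})\sim\frac{a_g}{\sqrt\pi}\,n^{g-\frac12}\,4^n\,,
\]
where, by~\eqref{eq:Phi},
\begin{equation}
\label{eq:ag}
a_g=\frac{2^{2g-5}\,W_g(2)}{3^g\,g!}=2^{2g-3}\left(2^{2g}\,\Phi_{g-1}(1,1)+\frac1{3^g\,g!}\right).
\end{equation}
These are the constants of~\cite{DGZZ23}: one has $a_0=\frac18$, $a_1=\frac76$, and $\Phi_{g-1}(1,1)=\sum_j\langle\tau_j\tau_{3g-4-j}\rangle_{g-1}$ for $g\ge2$. Now~\eqref{eq:kappa} and Stirling's formula give
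\[
\cyl_{1,1}(\cQ_{g,n})\sim\frac{a_g^2}{\pi\kappa_g}\,n^{\frac32g-1}\left(\frac{32}{\pi^2}\right)^n,\qquad
2d\cdot m!\,n!\sim8\pi\,n^{4g-2}\left(\frac ne\right)^{2n}.
\]
By~\eqref{eq:C}, it remains to divide the first expression by the second.
\end{proof}

\subsection{Large genus}

\begin{NNTheorem}[{\cite[Theorem 1.7]{Ag}}]
For fixed $n$ and $g\to\infty$,
\begin{equation}
\label{eq:Agg}
\Vol\cQ_{g,n}\sim\frac4\pi\left(\frac{16}3\right)^n\left(\frac83\right)^{4g-4}.
\end{equation}
\end{NNTheorem}

\begin{proof}[Proof of Theorem~\ref{th:main}(e)]
Since $0\le s\le2$, the second term of $W_g$ contributes $O(48^g)$ to the integral in~\eqref{eq:cyl:int}. The first term contributes
\[
24g\int_0^{\pi/2}\!\!\int_0^1\rho^{\,g-2}\cdot s^{2n+2}(s^2-3t^2)\,dt\,d\theta\,,\qquad\text{where }\rho=s^4(s^2-3t^2)\,.
\]
On the domain of integration $-48\le\rho\le64$. The value $64$ is attained only at the corner $\theta=t=0$, and near it $\rho=64\exp\big(-3\theta^2-\frac34t^2+O(\theta^4+t^4)\big)$. The integral of $e^{-g(3\theta^2+3t^2/4)}$ over a quadrant equals $\frac\pi{6g}$. By Laplace's method, the integral in~\eqref{eq:cyl:int} is equivalent to
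\[
24g\cdot64^{g-2}\cdot2^{2n+4}\cdot\frac\pi{6g}=\pi\cdot2^{6g-6+2n}\,.
\]
Stirling's formula gives $\binom mg\sim\sqrt{\frac2{3\pi g}}\,\big(\frac43\big)^{n-4}\big(\frac{256}{27}\big)^g$, so
\[
\cyl_1(\cQ_{g,n})\sim\sqrt{\frac2{3\pi g}}\left(\frac{16}3\right)^n\left(\frac83\right)^{4g-4}.
\]
Using~\eqref{eq:Agg}, and Stirling's formula once more, we get
\[
\cyl_{1,1}(\cQ_{g,n})\sim\frac1{6g}\left(\frac{16}3\right)^n\left(\frac83\right)^{4g-4},\qquad
2d\cdot m!\,n!\sim12g\cdot n!\,(4g)^{n-4}\sqrt{8\pi g}\left(\frac{4g}e\right)^{4g}.
\]
The quotient of these expressions is the one in~(e).
\end{proof}

\appendix

\section{Meanders counted without weights}
\label{app}

In the setting of (F1), consider the elements of $\Aut(q)$ which act trivially on the chart. They are the mapping classes, allowed to permute the $n$ punctures, which act trivially on an open subset of the cotangent bundle of Teichm\"uller space, or equivalently on the whole Teichm\"uller space. It is classical that these classes form a group of order $\sigma_{g,n}$, see~\cite[Sections~3.4 and~12.1]{FM}.

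\begin{proof}[Proof of Proposition~\ref{prop:unweighted}]
Fix a diagram $D$ with one cylinder. Let $Z\subset\Pi_{D,1}$ be the set of $x$ for which the surface $(x,y_1)$ has more than $\sigma_{g,n}$ automorphisms. By (F1), $Z$ is relatively closed, and locally it lies in a finite union of proper subspaces $\ker(A-1)$ with $A\ne1$. So the closure of $Z$ is compact of measure zero, and $NZ$ contains $o(N^d)$ lattice points.

Rescaling $x$ does not change the automorphism group. Hence all but $o(N^d)$ of the surfaces in $\cST^h$ with at most $2N$ squares have weight exactly $1/\sigma_{g,n}$. The claim now follows from parts~(a) and~(b) of Theorem~\ref{th:main}.
\end{proof}

\begin{Example}
A spherical meander with four bigons and $2k$ crossings is glued from two discs with $k$ parallel arcs each, with a twist modulo $k$ which is coprime to $k$. The unweighted count is therefore $\sum_{k\le N}\varphi(k)\sim3N^2/\pi^2$. On the other hand, $\cyl_1(\cQ_{0,4})=12$ and $\Vol\cQ_{0,4}=2\pi^2$ give $C_{0,4}=3/(4\pi^2)$. So the factor $\sigma_{0,4}=4$ cannot be omitted.
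\end{Example}

\begin{thebibliography}{DGZZ23}

\bibitem[Ag]{Ag} A.~Aggarwal, \textit{Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials}, Invent. Math. \textbf{226} (2021), 897--1010.

\bibitem[AH]{AH} F.~Arana-Herrera, \textit{Counting square-tiled surfaces with prescribed real and imaginary foliations and connections to Mirzakhani's asymptotics for simple closed hyperbolic geodesics}, J. Mod. Dyn. \textbf{16} (2020), 81--107.

\bibitem[BM]{BM} M.~B.~Bekka, M.~Mayer, \textit{Ergodic theory and topological dynamics of group actions on homogeneous spaces}, Cambridge University Press, 2000.

\bibitem[DGZZ20]{DGZZ20} V.~Delecroix, \'E.~Goujard, P.~Zograf, A.~Zorich, \textit{Enumeration of meanders and Masur--Veech volumes}, Forum Math. Pi \textbf{8} (2020), e4.

\bibitem[DGZZ21]{DGZZ21} V.~Delecroix, \'E.~Goujard, P.~Zograf, A.~Zorich, \textit{Masur--Veech volumes, frequencies of simple closed geodesics and intersection numbers of moduli spaces of curves}, Duke Math. J. \textbf{170} (2021), 2633--2718.

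\bibitem[DGZZ23]{DGZZ23} V.~Delecroix, \'E.~Goujard, P.~Zograf, A.~Zorich, \textit{Higher genus meanders and Masur--Veech volumes}, arXiv:2304.02567.

\bibitem[DFGG]{DFGG} P.~Di~Francesco, O.~Golinelli, E.~Guitter, \textit{Meanders: exact asymptotics}, Nuclear Phys. B \textbf{570} (2000), 699--712.

\bibitem[FM]{FM} B.~Farb, D.~Margalit, \textit{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Ko]{Ko} M.~Kontsevich, \textit{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992), 1--23.

\bibitem[LZ]{LZ} S.~Lando, A.~Zvonkin, \textit{Plane and projective meanders}, Theoret. Comput. Sci. \textbf{117} (1993), 227--241.

\bibitem[LX]{LX} K.~Liu, H.~Xu, \textit{The $n$-point functions for intersection numbers on moduli spaces of curves}, Adv. Theor. Math. Phys. \textbf{15} (2011), 1201--1236.

\bibitem[Ma82]{Ma82} H.~Masur, \textit{Interval exchange transformations and measured foliations}, Ann. of Math. \textbf{115} (1982), 169--200.

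\bibitem[Ma85]{Ma85} H.~Masur, \textit{Ergodic actions of the mapping class group}, Proc. Amer. Math. Soc. \textbf{94} (1985), 455--459.

\bibitem[MS91]{MS91} H.~Masur, J.~Smillie, \textit{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. \textbf{134} (1991), 455--543.

\bibitem[MS93]{MS93} H.~Masur, J.~Smillie, \textit{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. \textbf{68} (1993), 289--307.

\bibitem[Mi]{Mi} M.~Mirzakhani, \textit{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. \textbf{168} (2008), 97--125.

\bibitem[Mo]{Mo} C.~C.~Moore, \textit{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem[Re]{Re} I.~Ren, \textit{Mirzakhani's frequencies of simple closed geodesics on hyperbolic surfaces in large genus and with many cusps}, arXiv:2304.03734.

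\bibitem[Ve82]{Ve82} W.~Veech, \textit{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. \textbf{115} (1982), 201--242.

\bibitem[Ve90]{Ve90} W.~Veech, \textit{Moduli spaces of quadratic differentials}, J. Analyse Math. \textbf{55} (1990), 117--171.

\bibitem[Wi]{Wi} E.~Witten, \textit{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry \textbf{1} (1991), 243--310.

\bibitem[YZZ]{YZZ} D.~Yang, D.~Zagier, Y.~Zhang, \textit{Masur--Veech volumes of quadratic differentials and their asymptotics}, J. Geom. Phys. \textbf{158} (2020), 103870.

\bibitem[Zo]{Zo} A.~Zorich, \textit{Square tiled surfaces and Teichm\"uller volumes of the moduli spaces of Abelian differentials}, in: Rigidity in Dynamics and Geometry, Springer, 2002, 459--471.

\end{thebibliography}

\end{document}
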